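\documentclass{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Projective smooth representations without fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p$. Ophir and Sorensen showed that a \emph{fair} locally pro-$p$ group $G$ has no nonzero projective smooth $F[G]$-modules. We give a short proof which only uses permutation modules and a count of cosets in a finite $p$-group. Fairness plays no role, and the proof applies to every non-discrete locally pro-$p$ group. This answers a question of Schneider and Sorensen. The same argument works for representations with a fixed central character.
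\end{abstract}

\maketitle

\section{Introduction}

Over any field $F$, the representations of a discrete group can be studied through their projective resolutions. The same is true of the smooth representations of a locally pro-$p$ group $G$, provided $p$ is invertible in $F$. (Here \emph{locally pro-$p$} means that some open subgroup is pro-$p$, and \emph{smooth} means that all vectors have open stabilizers.) This note concerns the remaining case, where $F$ has characteristic $p$. We write $\Mod_F(G)$ for the category of smooth $F[G]$-modules.

For an infinite pro-$p$ group, Chirvasitu and Kanda proved that $\{0\}$ is the only projective object of $\Mod_F(G)$; see \cite[Thm.~3.1]{CK23}. Schneider and Sorensen reached the same conclusion, by cohomological methods, for non-trivial connected reductive groups over finite extensions of $\mathbb{Q}_p$ and for $p$-adic Lie groups with non-discrete center \cite[Thm.~1.1, Prop.~4.2(ii)]{SS24}. In \cite[Rem.~4.3]{SS24} they ask, among other things, whether it is enough for the Lie group itself to be non-discrete.

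Ophir and Sorensen \cite{OS24} then found an elementary argument which covers all these cases. For an open subgroup $K\subset G$, they call $(G,K)$ \emph{fair} if each open subgroup $H\subset K$ has an open subgroup $H'\subsetneq H$ with
\begin{equation}\label{fair}
K\cap gH'g^{-1}\subsetneq K\cap gHg^{-1}\qquad\text{for all $g\in G$.}
\end{equation}
Their main result \cite[Thm.~1.2]{OS24} says that $\Mod_F(G)$ has no nonzero projectives if such a $K$ exists. A discrete group has no such $K$, as $H=\{e\}$ has no proper subgroup. Their theorem is therefore contained in the following one.

\begin{thm}\label{main}
Let $F$ be a field of characteristic $p>0$, and let $G$ be a non-discrete locally pro-$p$ group. Then every projective object of $\Mod_F(G)$ is zero.
\end{thm}

The idea is this. A nonzero projective $V$ admits a nonzero map to some permutation module $F[G/U]$, and the map lifts to $F[G/N]$ for every open subgroup $N\subset U$. Fix a vector of $V$ and one coefficient of its image. For small $N$, the lift expresses this coefficient as a sum in which each term is repeated a multiple of $p$ times. So all coefficients vanish, which is absurd.

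The proof in \cite{OS24} runs differently. It constructs a $K$-equivariant surjection $\varphi: S\to V$ which kills $S^K$, by comparing dimensions and using the existence of fixed vectors for pro-$p$ groups. It then shows by a double coset argument that the smooth induction $\Ind_K^G(\varphi)$ is still surjective, and splits $\varphi$ by adjunction. Fairness enters because a function in $\Ind_K^G V$ has to be lifted at all $g\in G$ simultaneously. We need none of these steps. Since we only examine one coset, no uniformity in $g$ is required.

Our argument is closest to that of Chirvasitu and Kanda, and its outline should be credited to them. In the proofs of \cite[Thm.~2.1, Thm.~4.2(a)]{CK23} they embed a projective in a sum of permutation modules (or their ring-theoretic analogues), lift to a deeper level, and use that invariant vectors map to multiples of an index. They work with a basis of open subgroups which are normal in $G$ (or with two-sided ideals), and a group like $\mathrm{SL}_2(\mathbb{Q}_p)$ has no such basis. What we add is that the coefficient of the trivial coset $U$ already gives a contradiction, and that to control it one only needs $N$ to be normal in $U$. A related non-existence result, for groups in which every open subgroup has an open subgroup of infinite index, is due to Jannsen and Rovinsky \cite[Lem.~A.7]{JR07}.

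Section \ref{prelim} fixes notation, and Section \ref{proof} contains the proof of Theorem \ref{main}. In Section \ref{central} we fix a central character and recover \cite[Thm.~4.4]{OS24}, again without fairness. In Section \ref{compare} we compare our hypothesis with (\ref{fair}). No proof below relies on the papers just cited.

\section{Preliminary remarks on permutation modules}\label{prelim}

For an open subgroup $U\subset G$, let $F[G/U]$ be the vector space with basis $G/U$, with $G$ acting by left multiplication. This representation is smooth, since $gUg^{-1}$ fixes the basis vector $gU$. If $V$ is an object of $\Mod_F(G)$ and $w\in V$ is fixed by $U$, then $gU\mapsto gw$ defines a morphism $F[G/U]\to V$.

We use one property of a profinite group $U$:
\begin{equation}\label{small}
\text{every open subgroup $H\neq\{e\}$ properly contains an open normal subgroup $N$ of $U$.}
\end{equation}
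Indeed, the open normal subgroups form a neighborhood basis at $e$, so for $h\in H$ with $h\neq e$ one of them lies in $H\setminus\{h\}$.

\section{The locally pro-$p$ case}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $V\neq\{0\}$ is projective. For each $w\in V$ choose an open pro-$p$ subgroup $U_w$ fixing $w$. The surjection $\bigoplus_{w\in V}F[G/U_w]\to V$ has a section, and some component of that section is nonzero. This gives an open pro-$p$ subgroup $U$ and a nonzero morphism
$$
\alpha: V\longrightarrow F[G/U].
$$
As $G$ is transitive on $G/U$, there is a $v\in V$ such that the coefficient $a$ of the trivial coset $U$ in $\alpha(v)$ is nonzero.

Let $H$ be the stabilizer of $v$ in $U$. It is open, and hence non-trivial because $G$ is not discrete. By (\ref{small}) there is an open normal subgroup $N$ of $U$ with $N\subsetneq H$. Since $U/N$ is a $p$-group, $p$ divides $[H:N]$. By projectivity, $\alpha$ lifts along the surjection $F[G/N]\to F[G/U]$, $gN\mapsto gU$, to a morphism $\beta: V\to F[G/N]$. If $b_x$ denotes the coefficient of $x\in G/N$ in $\beta(v)$, then
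$$
a=\sum_{x\in U/N}b_x.
$$
Now $H$ fixes $\beta(v)$, so $b_{hx}=b_x$ for all $h\in H$. In other words $x\mapsto b_x$ is constant on each right coset of $H/N$ in the finite group $U/N$. Each such coset has $[H:N]$ elements, and therefore contributes $0$ to the sum. Thus $a=0$, a contradiction.
\end{proof}

\begin{rem}
The argument settles the question for any locally profinite $G$: the category $\Mod_F(G)$ has a nonzero projective if and only if some compact open subgroup has pro-order prime to $p$. (For profinite $G$ this is in \cite[Thm.~3.1]{CK23} and \cite[Prop.~2.3]{OS24}.)

If there is no such subgroup, run the proof with compact open subgroups $U_w$. Then $H$ has an open subgroup of index divisible by $p$, and we choose $N$ inside it, open and normal in $U$. Again $p$ divides $[H:N]$, which is all we used. Conversely, if $U$ is compact open of pro-order prime to $p$, averaging over $U$ shows that the functor $\Hom_G(F[G/U],-)=(-)^U$ is exact. So $F[G/U]$ is projective.
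\end{rem}

\section{Fixing a central character}\label{central}

We keep a locally pro-$p$ group $G$ and a field $F$ of characteristic $p$. Let $C\subset G$ be a closed central subgroup, and let $\chi: C\to F^\times$ be a character which is continuous for the discrete topology on $F^\times$. We denote by $\Mod_F^\chi(G)$ the category of smooth representations on which each $c\in C$ acts as the scalar $\chi(c)$.

Let $U\subset G$ be an open pro-$p$ subgroup. Then $\chi(U\cap C)$ is a finite $p$-subgroup of $F^\times$, so it is trivial. The role of $F[G/U]$ is now played by the compact induction $I(U)$. This is the space of functions $f: G\to F$ which are supported on finitely many cosets $UCg$ and satisfy
$$
f(ucg)=\chi(c)f(g)\qquad (u\in U,\ c\in C,\ g\in G),
$$
with $G$ acting by right translation. It is spanned by the translates of the $U$-fixed function $\delta_U$, given by $\delta_U(uc)=\chi(c)$ on $UC$ and by zero elsewhere. In particular $I(U)$ is an object of $\Mod_F^\chi(G)$. If $V$ is another object and $w\in V$ is fixed by $U$, then
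$$
f\longmapsto\sum_{g\in UC\backslash G}f(g)\,g^{-1}w
$$
is a morphism $I(U)\to V$ taking $\delta_U$ to $w$.

\begin{thm}\label{cmain}
If $C$ is not open in $G$, then every projective object of $\Mod_F^\chi(G)$ is zero.
\end{thm}

\begin{proof}
Suppose $V\neq\{0\}$ is projective. As in Section \ref{proof}, we split a surjection $\bigoplus_{w\in V}I(U_w)\to V$ and obtain a nonzero morphism $\alpha: V\to I(U)$ for some open pro-$p$ subgroup $U$. By translating we find a $v\in V$ with $\alpha(v)(e)\neq 0$.

The stabilizer $H$ of $v$ in $U$ is open and contains $U\cap C$. As $C$ is not open, $H\neq U\cap C$. Applying (\ref{small}) to the profinite group $U/(U\cap C)$, we get an open normal subgroup $N$ of $U$ with $U\cap C\subset N\subsetneq H$. Consider the morphism
$$
\tau: I(N)\longrightarrow I(U),\qquad (\tau f)(g)=\sum_{u\in U/N}f(ug).
$$
The function $\tau(\delta_N)$ is supported on $UC$, and its value at $e$ is $1$ because $U\cap NC=N(U\cap C)=N$. Hence $\tau(\delta_N)=\delta_U$, and $\tau$ is surjective. So $\alpha=\tau\circ\beta$ for some morphism $\beta: V\to I(N)$, and
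$$
\alpha(v)(e)=\sum_{u\in U/N}\beta(v)(u).
$$
Since $H$ fixes $\beta(v)$, the summand is constant on each left coset of $H/N$ in $U/N$. These cosets have $[H:N]$ elements, a multiple of $p$. The sum is therefore zero, contrary to the choice of $v$.
\end{proof}

The hypothesis of \cite[Thm.~4.4]{OS24} is that $(G/C,KC/C)$ is fair for some open pro-$p$ subgroup $K$. This forces $G/C$ to be non-discrete, so that result follows from Theorem \ref{cmain}.

\begin{rem}
The assumption on $C$ is necessary. If $C$ is open, choose an open pro-$p$ subgroup $U\subset C$. It acts trivially on every object $V$ of $\Mod_F^\chi(G)$, so $\Hom_G(I(U),V)=V^U=V$ and $I(U)$ is projective.
\end{rem}

\section{Comparison with the fairness condition}\label{compare}

\subsection{The choice of $K$}

The statement of \cite[Thm.~1.2]{OS24} does not require $K$ to be compact, whereas its proof \cite[Thm.~3.4]{OS24} takes $K$ to be pro-$p$. Theorem \ref{main} covers both readings. For $K=G$, condition (\ref{fair}) only says that every open subgroup has a proper open subgroup, i.e.\ that $G$ is non-discrete. For compact $K$ it is a real restriction. Caprace observed that it can fail for Neretin groups \cite[Rem.~7.2]{OS24}, and we end with an elementary example for every $p$.

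\subsection{A group with no fair compact open subgroup}

Let $A$ be the additive group of $\mathbb{F}_p(\!(t)\!)$, and put $L_n=t^n\mathbb{F}_p[\![t]\!]$. Let $\Gamma$ be the discrete group of finitely supported permutations of $\mathbb{Z}$. It acts continuously on $A$ by $\gamma(\sum a_it^i)=\sum a_it^{\gamma(i)}$. The group $G=A\rtimes\Gamma$ is locally pro-$p$ and non-discrete, so Theorem \ref{main} applies to it. However, $(G,K)$ is not fair for any compact open subgroup $K$.

\begin{proof}
Choose $m\geq 0$ with $L_m\subset K\cap A\subset L_{-m}$, and take $H=L_m$. Any open subgroup $H'\subset H$ contains $L_n$ for some $n>m$. Let $\gamma\in\Gamma$ interchange $\{m,\ldots,n-1\}$ with a set of integers less than $-m$, and fix all other integers. Then
$$
K\cap\gamma H\gamma^{-1}\subset L_{-m}\cap\gamma(L_m)=L_n=\gamma(L_n)\subset K\cap\gamma H'\gamma^{-1}.
$$
So (\ref{fair}) fails for $g=\gamma$.
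\end{proof}

\noindent Statement numbers refer to the arXiv versions.

\end{document}
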